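# Correlation length of thermal creep from athermal depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pinned interface driven below its depinning threshold creeps by thermal avalanches, whose extent grows under cooling as $T^{-\sigma}$. Three values of $\sigma$ have been proposed, and simulations favor the depinning exponent $\nu$. For an activated lattice model, we prove that the usual scaling of the zero-temperature transition implies $\sigma=\nu$ for the length reached at the Arrhenius time, and logarithmic growth before that time. In the steady state we prove $\sigma\ge\nu$ from the same premise, and $\sigma\ge 3/(d+2)$ with no scaling assumption. A related inequality applies to elastoplastic models of supercooled liquids.

**Introduction.** Domain walls, crack fronts and dislocations move through materials that pin them. Without thermal noise, a $d$-dimensional interface stops if the drive $f$ is below a threshold $f_c$. Near $f_c$, its final shape has roughness exponent $\zeta$ up to a length $(f_c-f)^{-\nu}$, with $\nu=1/(2-\zeta)$ [1]. At temperature $T>0$ the interface keeps creeping, in bursts of activated events called thermal avalanches [2].

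The extent of these bursts grows as $T^{-\sigma}$, and there are three predictions for $\sigma$:

(i) An ansatz for the functional renormalization group gives $\sigma=\nu/\beta$, where $\beta$ is the velocity exponent [3].

(ii) The spacing between the lowest barriers gives $(1+\theta)/d$, which was argued to be a lower bound in general [4]. The pseudogap exponent $\theta$ vanishes for interfaces.

(iii) De Geus, Rosso and Wyart [5] argued that $\sigma=\nu$. They also argued that the length grows as $[T\ln(\tau_\alpha/t)]^{-\nu}$ before the relaxation time $\tau_\alpha$.

Prediction (iii) agrees with simulations of an automaton in $d=2$ [5] and of an elastic line deep in the creep regime [6]. Activated automata and their thermal crossover go back to [7], see also [8], and similar ideas describe transient creep [9]. To our knowledge, the published determinations of $\sigma$ all rest on finite-temperature scaling arguments or on numerics.

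In this Letter we assume scaling at $T=0$ only. For an interface that starts flat, we prove matching upper and lower bounds on the cooperative length:

$$
\ell(t)\asymp[T\ln(\tau_\alpha/t)]^{-\nu},\qquad \ell(\tau_\alpha)=T^{-\nu+o(1)}. \tag{1}
$$

We then drop the scaling assumption altogether and prove that the steady-state length obeys

$$
\ell_c\ge c\,T^{-3/(d+2)}. \tag{2}
$$

For $d=2$ and $3$ this improves on the heuristic bound $1/d$. It comes within 7% and 2% of the measured $\nu$ (Table 1).

**Table 1.** Candidate values of $\sigma$, using numerical exponents from [10, 11].

| $d$ | $1/d$ | Eq. (2) | $\nu$ | $\nu/\beta$ |
|---|---|---|---|---|
| 1 | 1 | 1 | 1.33 | 5.3 |
| 2 | 0.50 | 0.75 | 0.80 | 1.2 |
| 3 | 0.33 | 0.60 | 0.61 | 0.72 |

Our tools are the no-passing rule [12], the statistical tilt symmetry [1], and the change of measure behind the Harris–Chayes bound [13]. Parabolic barriers and clamped boxes were used for athermal pinning in [14, 15]. The number $3/(d+2)$ is the lower bound on the athermal exponent $\nu$ that follows from the argument of Narayan and Fisher [1]. Here it is proved directly for the thermal length.

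**Model.** Block $i\in\mathbb Z^d$ has height $u_i$ and sits in one of the wells $a_i+\mathbb Z$. The offsets $a_i$ are independent and uniform in $[0,1)$. Each well has an independent threshold $\eta$ whose density $\rho>0$ satisfies

$$
|(\ln\rho)'|\le K,\qquad |(\ln\rho)''|\le I .
$$

A logistic law is an example, as is a Gaussian with exponential tails.

The force on a block is $f_i=f+\Delta u_i$, where $\Delta$ is the lattice Laplacian. The block hops to the next well at rate $\exp[-E(\eta-f_i)/T]$. This is an automaton of the type used in [7, 8]. It differs from that of [5] in that a block advances by a fixed step instead of losing its force.

We fix $x_c=f_c-f>0$. The barrier $E(x)$ is nondecreasing, with slope at most $1$ everywhere and at least $b>0$ for $x\ge x_c/2$. This covers $E=x$ and $E=\max(x,0)$. After a change of units it also covers $\max(x,0)^{3/2}$, continued linearly beyond any cut-off. We set

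$$
\tau_\alpha=e^{E(x_c)/T},\qquad \Lambda=\ln(1/T),\qquad p_i=|i|^2/2d ,
$$

so that $\Delta p=1$. The relaxation time measured in [5] is proportional to this Arrhenius time. Constants $c,C>0$ never depend on $T$.

**Zero temperature.** Start from the flat configuration $u_i=a_i$, apply the force $f_c-\delta$, and move blocks with $f_i\ge\eta$ until none is left. Let $U_i(\delta)$ be the number of hops of block $i$.

Put $\kappa=\nu\zeta=2\nu-1>0$. By *athermal scaling* we mean that, as $\delta\to0^+$,

$$
\langle U_0\rangle=(A+o(1))\,\delta^{-\kappa}\quad\text{with }A>0, \tag{3a}
$$

$$
\Big\langle \big[\sup_i\,(U_i-\gamma\delta\,p_i)\big]^2\Big\rangle=O(\delta^{-2\kappa})\quad\text{for each fixed }\gamma>0, \tag{3b}
$$

$$
P(U_0\ge A'\delta^{-\kappa})\ge 1/2\quad\text{for some }A'>0. \tag{3c}
$$

These relations say that the mean advance, the largest advance within a few correlation lengths $\xi=\delta^{-\nu}$, and the median advance are all of order $\xi^\zeta$. This is the accepted picture for $d<4$. We do not prove it, and we state each time it is used.

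**Finite temperature.** Start again from the flat configuration. Let $n_i(t)$ count the hops of block $i$, and put $h(t)=\langle n_0(t)\rangle$. Let $n_i^r$ and $h_r$ be the same quantities when all blocks outside the ball $B_r=\{|i|\le r\}$ are clamped. In the spirit of cavity lengths in glasses [16], define

$$
\ell(t)=\min\{r:\ h_r(2t)\ge h(t)/2\}. \tag{4}
$$

This is the radius of the smallest patch that can keep pace with the infinite interface.

**Theorem 1.** *Assume (3a) and (3b), and fix $M\ge1$. There are constants $c,C,C_1,s_0>0$ such that, for small $T$ and with $s=T\ln(\tau_\alpha/t)$,*

$$
c\,s^{-\nu}\le\ell(t)\le C\,s^{-\nu}\qquad\text{if }\ C_1T\Lambda\le s\le s_0, \tag{5}
$$

$$
c\,T^{-\nu}\Lambda^{-\nu}\le\ell(t)\le C\,T^{-\nu}\Lambda^{\kappa/2}\qquad\text{if }\ T^{C_1}\tau_\alpha\le t\le M\tau_\alpha. \tag{6}
$$

The two time windows are adjacent. Equation (5) is the logarithmic growth law. Equation (6) shows that its apparent divergence at $\tau_\alpha$ is cut off at $T^{-\nu}$. For this length, predictions (i) and (ii) are therefore excluded.

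The proof is in Supplements A–C. In the window of Eq. (5), the thermal interface follows the athermal one at a force $f_c-\delta$ with $\delta\asymp s$, sample by sample. Clamping bends the patch, which by tilt symmetry lowers the force by about $h/r^2$. To go past $\tau_\alpha$, where the comparison with $T=0$ fails, we restart the interface from a paraboloid of curvature of order $T$.

**Steady state.** We now take $E(x)=x$ and $d<4$. Consider any steady motion of the infinite interface. By this we mean that the law of the process $u_i(t+\cdot)-u_0(t)$ does not depend on $t$, and that $u_0(t)/t$ tends to a constant $v>0$.

Let $W(r)$ be the smallest integer $H\ge1$ such that, with probability at least $3/4$,

$$
|u_i(t+t')-u_0(t)-vt'|\le H\qquad\text{for all }|i|\le r+1,\quad 0\le vt'\le 21H. \tag{7}
$$

The numerical constants are chosen for convenience. Thus $W(r)$ measures the departure from uniform translation on the scale $r$.

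The corresponding elastic force is $W/r^2$, and it changes the local rates appreciably as long as it exceeds $T$. We therefore define $\ell_c$ as the infimum of the $r$ for which $W(r)\le Tr^2$. This is the analogue of the criterion of [5], which compares barrier fluctuations with $T$.

**Theorem 2.** *With no scaling assumption, for all $T>0$ and $r\ge1$,*

$$
|B_r|\;W(r)\,\Big(T\ln2+\frac{24\,d\,W(r)}{r^2}\Big)^2\ \ge\ \frac{4}{81\,I}. \tag{8}
$$

*In particular, Eq. (2) holds for $T\le1$. If athermal scaling holds, then for small $T$*

$$
\ell_c\ge c\,T^{-\nu}\Lambda^{-\kappa/2}. \tag{9}
$$

The proof is in Supplement D. Raising all thresholds by $T\ln2$ halves the velocity, yet a region containing far fewer than $T^{-2}$ wells cannot detect that change. Such a region cannot have a well-defined velocity.

Equation (8) also has consequences that do not depend on our definition of $\ell_c$. In $d=2$ it gives $W\ge cT^{-1/2}$ on the scale $T^{-3/4}$. Avalanches cut off at $T^{-1/d}$ would produce only $W\sim T^{-\zeta/2}\approx T^{-0.38}$, up to logarithms.

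**Supercooled liquids.** Part of this reasoning survives without no-passing. Consider any finite automaton with bounded rates and arbitrary interactions, such as those of [4, 5]. At each event a number is drawn from a smooth family of densities $\rho_\mu$ with Fisher information at most $J$. For example, $\mu$ may be the mean of the new threshold or of the stress drop. We require that $\mu$ enter nowhere else, including the initial state. Let $N$ be the number of events up to time $t$.

**Theorem 3.** *For every system size, time and temperature,*

$$
S\equiv\frac{\operatorname{Var}N}{\langle N\rangle}\ \ge\ \frac1J\big(\partial_\mu\ln\langle N\rangle\big)^2. \tag{10}
$$

*Proof.* Let $y_k$ be the draws and put $Z=\sum_{k\le N}\partial_\mu\ln\rho_\mu(y_k)$. Whether event $k$ occurs before $t$ is decided before $y_k$ is drawn. Hence $\langle Z\rangle=0$ and $\langle Z^2\rangle\le J\langle N\rangle$. Since $N$ is dominated by a Poisson variable, we may differentiate the weight of a history, which gives $\partial_\mu\langle N\rangle=\langle NZ\rangle$. The Cauchy–Schwarz inequality yields Eq. (10). ∎

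This is a fluctuation–response inequality [17], applied to the disorder rather than to the rates. It is reminiscent of the bound on the four-point susceptibility in [18].

Suppose that $\langle N\rangle/t\to\Gamma(\mu)$. Averaging Eq. (10) over an interval $[\mu_1,\mu_2]$ gives

$$
\liminf_{t\to\infty}\overline S\ \ge\ \frac1J\Big[\frac{\ln\Gamma(\mu_2)-\ln\Gamma(\mu_1)}{\mu_2-\mu_1}\Big]^2 .
$$

An Arrhenius law with a $\mu$-dependent barrier thus forces $\overline S\ge c/T^2$.

The next step is a scaling argument and not a theorem. If events cluster into avalanches of fractal dimension $d_f$, then $S\sim\ell_c^{d_f}$, so that $\sigma\ge2/d_f$. The two-dimensional models of [4] have $d_f=2.3\pm0.1$, which gives $\sigma\ge0.87\pm0.04$. This narrowly favors $\nu\approx0.9$ over $(1+\theta)/d\approx0.8$.

**Conclusion.** In this model, the growth law and the exponent $\sigma=\nu$ proposed in [5] follow from athermal criticality alone. The steady-state length obeys a lower bound close to $T^{-\nu}$ in $d=2,3$ even without that input. Definition (4) could be tested on domain walls confined to strips of varying width.

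Several questions remain open. Our upper bounds concern an initially flat interface up to times of order $\tau_\alpha$, and in the steady state we have proved only lower bounds. We expect the logarithms in Eqs. (6) and (9) to be artifacts of the proof. Finally, the model has no backward hops, so it describes a continuous interface only above the size of its elementary excitations.

## References

1. O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).
2. E. E. Ferrero, L. Foini, T. Giamarchi, A. B. Kolton and A. Rosso, Annu. Rev. Condens. Matter Phys. **12**, 111 (2021).
3. P. Chauve, T. Giamarchi and P. Le Doussal, Phys. Rev. B **62**, 6241 (2000).
4. A. Tahaei, G. Biroli, M. Ozawa, M. Popović and M. Wyart, Phys. Rev. X **13**, 031034 (2023).
5. T. W. J. de Geus, A. Rosso and M. Wyart, Phys. Rev. E **111**, L013503 (2025); arXiv:2401.09830.
6. G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso and D. Vandembroucq, arXiv:2604.17600.
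7. D. Vandembroucq, R. Skoe and S. Roux, Phys. Rev. E **70**, 051101 (2004).
8. V. H. Purrello, J. L. Iguain, A. B. Kolton and E. A. Jagla, Phys. Rev. E **96**, 022112 (2017).
9. D. J. Korchinski, D. Shohat, Y. Lahini and M. Wyart, Phys. Rev. X **15**, 031024 (2025).
10. A. Rosso, A. K. Hartmann and W. Krauth, Phys. Rev. E **67**, 021602 (2003).
11. H. Leschhorn, T. Nattermann, S. Stepanow and L.-H. Tang, arXiv:cond-mat/9603114.
12. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
13. J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
14. N. Dirr, P. W. Dondl and M. Scheutzow, arXiv:0911.4254.
15. T. Bodineau and A. Teixeira, arXiv:1311.5138.
16. J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004).
17. A. Dechant and S.-i. Sasa, arXiv:1804.08250.
18. L. Berthier et al., Science **310**, 1797 (2005).

# Supplementary material

## A. Model details

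**Clocks.** Attach to each well an independent exponential variable $z$ of mean one. A block leaves a well when the integral of its rate since arrival reaches $z$. The offsets, thresholds and clocks form the *landscape*, which determines the dynamics.

A *trajectory in $B_r$* obeys this rule inside $B_r$, while the rim (the outer neighbors of $B_r$) advances in a prescribed way. A clamped patch makes finitely many hops in finite time, because a sufficiently concave profile blocks it with probability close to one.

**No passing.** Let $u$ and $w$ be trajectories in $B_r$ in the same landscape. Suppose that:

- the rate function of $w$ is at least that of $u$;
- $u\le w$ on the rim at all times;
- each block of $w$ starts in a higher well, or in the same well with at least as much of its clock used.

Then this order persists. Indeed, while it holds, a block that occupies the same well in both trajectories has higher neighbors in $w$, so it uses its clock at least as fast there. Induction over the hops completes the argument.

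It follows that $n^r(t;f)$ increases with $r$, $t$ and $f$. We define $n$ as its limit for $r\to\infty$, and $U$ as the limit of the clamped version $U^r$.

**Tilt symmetry.** Raising all the wells of block $i$ by a deterministic amount $\phi_i$ preserves the law of the landscape. If $\Delta\phi=g$ is constant and $u$ is a trajectory at force $f+g$, then $u+\phi$ is a trajectory at force $f$ in the raised landscape.

Write $\|\cdot\|$ for the root mean square, and define the envelope

$$
Y(t,f;g)=\sup_i\,[\,n_i(t;f)-g\,p_i\,]\ \ge\ n_0(t;f).
$$

**Lemma 1 (clamping).** *For $g>0$,*

$$
h(t;f-g)-\frac{4d\,\|Y(t,f-g;g/2)\|^2}{g\,r^2}\ \le\ h_r(t;f)\ \le\ h(t;f-g)+\frac{g\,(r+1)^2}{2d}.
$$

*The same bounds hold for the athermal configurations.*

*Proof.* For the upper bound, take $\phi_i=g[(r+1)^2/2d-p_i]$, which is nonnegative on $B_r$ and its rim. Start a clamped patch $w$ from the first wells at or above $\phi$. It stays above the patch that starts flat. By tilt symmetry, $w-\phi$ has the law of a flat-started patch at force $f-g$. Taking means at $i=0$ gives the bound.

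For the lower bound, start $w$ from the first wells at or above $-gp$. Then $w=-gp+a'+n'$, where $a'_i\in[0,1)$, $a_0'=a_0$, and $n'$ has the law of $n(t;f-g)$. Let $Y'$ be the envelope of $n'$ with curvature $g/2$, and put $y=gr^2/4d$.

If $Y'\le y$, then $n_i'\le gp_i$ for all $|i|>r$. On those blocks $w_i<1$, and hence $w_i\le a_i$, up to time $t$. No passing then gives $n_0^r\ge n_0'$. The remaining event contributes at most $\langle Y'\,1_{Y'>y}\rangle\le\|Y'\|^2/y$ to $\langle n_0'\rangle$.

Only the monotonicity of the rate was used. The athermal case corresponds to the rate $1_{f_i\ge\eta}$ and $t=\infty$. ∎

**Lemma 2 (restart).** *For $g,g'>0$,*

$$
\|Y(t+t',f;g+g')\|\le\|Y(t,f;g)\|+\|Y(t',f+g;g')\|+3 .
$$

*Proof.* Work in a finite patch and let it grow at the end. Put $m=\lceil Y(t,f;g)\rceil+1$, so that $u_i(t)<m+gp_i$ for all $i$.

The wells at or above $m+gp$ have not been visited. Given the offsets and the past, their thresholds and clocks are therefore fresh. Start a trajectory $w$ from the first of these wells at time $t$, and write $w=m+gp+a'+n'$.

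Since $m$ is an integer, $a_i'$ is the fractional part of $a_i-gp_i$. The $a_i'$ are thus independent and uniform, and $n'$ has the law of $n(t';f+g)$. No passing gives $n_i(t+t')\le m+1+gp_i+n_i'$, and the triangle inequality concludes. ∎

## B. Comparison with zero temperature

Define $\delta(t)$ by $E(x_c-\delta)=T\ln t$, in the range $\delta\le x_c/2$. Then $\delta$ has the sign of $s=T\ln(\tau_\alpha/t)$, and $|s|\le|\delta|\le|s|/b$.

**Lemma 3.** *Let $C_0=8/b$, let $\delta=\delta(t)$, and let $T$ be small.*

*(a) For any real $g$, the field $n(t;f+g)$ is stochastically smaller than $U(\delta-g-C_0T)$.*

*(b) Let $g>0$ with $\delta+g\le x_c/2$. Given the offsets and thresholds, the inequality $n^r(t;f)\ge U^r(\delta+g)$ fails with probability at most $e^{-bg/T}\sum_iU_i^r(\delta+g)$.*

*Proof.* (a) For each well put $G=\max(0,-\ln z)$ and $\tilde\eta=\eta-TG/b$. While

$$
f_c-\delta+g+\Delta u_i<\tilde\eta ,
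$$

the rate of block $i$ is below $z/t$. If this holds throughout its stay, the block cannot leave before time $t$.

Now consider the athermal configuration with thresholds $\tilde\eta$ at force $f_c-\delta+g$. The first block to cross it would satisfy the inequality above throughout its stay. So no block crosses it before time $t$.

It remains to show that $\tilde\eta$ is stochastically larger than $\eta-C_0T$. We have $P(G>y)\le e^{-y}$ and $e^{-K|y|}\le\rho(x+y)/\rho(x)\le e^{K|y|}$. For small $T$ and all $x$, it follows that

$$
P(\tilde\eta\le x)-P(\eta\le x)\le\rho(x)\,\frac Tb\,\langle Ge^{G/2}\rangle\le\frac{4T}{b}\,\rho(x)\le\int_x^{x+C_0T}\rho .
$$

This is the required domination.

(b) List the hops that lead to $U^r(\delta+g)$ in an order allowed by the athermal rule. Suppose the thermal patch has made the first $k-1$ of them but not the $k$th. That hop then has $\eta-f_i\le x_c-\delta-g$, so its rate is at least $e^{bg/T}/t$. It occurs within a further time $z\,t\,e^{-bg/T}$. Sum over $k$ and apply Markov's inequality. ∎

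**Lemma 4.** *Assume (3a) and (3b). For each $\varepsilon>0$ there are $C_1,R,\delta_0>0$ such that, for small $T$,*

$$
\big\langle\,|n_0^r(t)-U_0(\delta)|\,\big\rangle\le\varepsilon\,\delta^{-\kappa}
$$

*whenever $C_1T\Lambda\le\delta=\delta(t)\le\delta_0$ and $R\delta^{-\nu}\le r\le\infty$.*

*Proof.* Put $r_0=R\delta^{-\nu}$ and $V=U_0^{r_0}((1+\gamma)\delta)$, so that $V\le U_0(\delta)$. Apply the athermal form of Lemma 1 with $g=\gamma\delta$. Since $2\nu=\kappa+1$,

$$
\delta^{\kappa}\langle U_0(\delta)-V\rangle\le A\,[1-(1+2\gamma)^{-\kappa}]+C_\gamma R^{-2}+o(1).
$$

Choose $\gamma$, then $R$, then $\delta_0$, so that the right side is at most $\varepsilon/5$.

Lemma 3(b), the Cauchy–Schwarz inequality and $\delta\ge C_1T\Lambda$ give

$$
\langle(V-n_0^r)_+\rangle\le|B_{r_0}|\,\langle U_0(\delta)^2\rangle\,e^{-b\gamma\delta/T}\le C\,T^{\,b\gamma C_1-d\nu-2\kappa}.
$$

For large $C_1$ this tends to zero with $T$. Hence $\langle(U_0-n_0^r)_+\rangle\le 2\varepsilon\delta^{-\kappa}/5$.

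Since $T/\delta\to0$, Lemma 3(a) and (3a) give $\langle n_0^r-U_0\rangle\le\varepsilon\delta^{-\kappa}/5$, after reducing $\delta_0$ if needed. The identity $|x|=x+2(-x)_+$ concludes. ∎

## C. Growth of the correlation length

We prove Theorem 1. Take $\varepsilon=A/10$ in Lemma 4. For small $\delta_0$, in the range of that lemma,

$$
0.8\,A\,\delta^{-\kappa}\le h_r(t)\le h(t)\le1.2\,A\,\delta^{-\kappa}. \tag{S1}
$$

**Upper bound in Eq. (5).** Equation (S1) gives $\ell(t)\le R\delta^{-\nu}$, and $\delta\asymp s$.

**Lower bounds.** Put $\bar\delta=\max(\delta(t),C_1T\Lambda)$. Since $h$ increases with time, $h(t)\ge0.8A\bar\delta^{-\kappa}$ in both windows.

Take $g=D\bar\delta$ with $D$ a large constant. We have $\delta(2t)\ge-T\ln(2M)/b$. For small $T$ and $s_0$, Lemma 3(a) and (3a) then give

$$
h(2t;f-g)\le\langle U_0((D-1)\bar\delta)\rangle\le h(t)/4 .
$$

At $r=\ell(t)$, Lemma 1 yields $h(t)/2\le h(t)/4+g(\ell+1)^2/2d$. Therefore

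$$
(\ell+1)^2\ge c\,\bar\delta^{-\kappa-1}=c\,\bar\delta^{-2\nu},
$$

which gives both lower bounds.

**Upper bound in Eq. (6).** Put $g=T\ln2$ and $t'=e^{-(C_0+2)}\tau_\alpha$, so that $\delta(t')\ge(C_0+2)T$. Choose an integer $m$, independent of $T$, with $mt'\ge2M\tau_\alpha$. Iterating Lemma 2 gives

$$
\|Y(mt',f;g/2)\|\le m\,\big(\|Y(t',f+T;g/2m)\|+3\big).
$$

By Lemma 3(a), $n(t';f+T)$ is stochastically smaller than $U(T)$. By (3b), the right side is thus at most $CT^{-\kappa}$.

The slope of $E$ is at most one, so lowering the force by $g$ divides each rate by at most two. No passing gives $h(2t;f-g)\ge h(t;f)$. For $t\le M\tau_\alpha$, Lemma 1 now yields

$$
h_r(2t)\ge h(t)-C\,T^{-2\kappa-1}r^{-2}.
$$

In the window of Eq. (6) we have $h(t)\ge c(T\Lambda)^{-\kappa}$. The right side is then at least $h(t)/2$ once $r^2\ge CT^{-2\nu}\Lambda^{\kappa}$. ∎

## D. Steady state

We prove Theorem 2. Suppose that Eq. (7) holds with probability at least $3/4$ for a pair $(r,H)$.

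**From the motion to the landscape.** For an integer $k$, let $\mathcal A_k$ be the event that the landscape admits some trajectory in $B_r$ with

$$
|u_i(t)-k-vt|\le H\qquad\text{for }|i|\le r+1,\quad 0\le vt\le12H .
$$

Call a time $t$ *uniform* if Eq. (7) holds there. At a uniform time, $\mathcal A_k$ occurs for each of the $9H$ integers $k\in[u_0(t),u_0(t)+9H)$.

Let $\mathcal T_u$ be the total duration of the uniform times in $[0,\mathcal T]$. Average over the origin of a time grid of spacing $10H/v$. Some such grid contains at least $v\mathcal T_u/10H$ uniform times. Between any two of them $u_0$ advances by at least $9H$, so their height intervals are disjoint.

Hence $\mathcal A_k$ occurs for at least $0.9\,v\mathcal T_u$ integers in a range of length $v\mathcal T(1+o(1))$. The sequence $\mathcal A_k$ is stationary in $k$. Letting $\mathcal T\to\infty$, applying the ergodic theorem and taking means gives

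$$
P(\mathcal A_0)\ge0.9\times\tfrac34>\tfrac23. \tag{S2}
$$

**A slower, curved trajectory.** Put

$$
g=24\,dH/r^2,\qquad \phi=3H+g\,p,\qquad \Theta=g+T\ln2 .
$$

Note that $\phi>15H$ on the rim. Let $\mathcal A'$ be the event that the landscape admits a trajectory $w$ in $B_r$ with

$$
|w_i(t)-\phi_i-vt/2|\le H\qquad\text{for }|i|\le r+1,\quad 0\le vt\le12H .
$$

Take a landscape in $\mathcal A_0$, with trajectory $u$. Raise the wells by $\phi$ and the thresholds by $\Theta$. Forces increase by $g$, so every rate is exactly halved, and $w(t)=\phi+u(t/2)$ is a trajectory. Thus $P_\Theta(\mathcal A')\ge2/3$, where $P_\Theta$ is the law with thresholds shifted by $\Theta$.

The events $\mathcal A_0$ and $\mathcal A'$ cannot occur in the same landscape. If they did, we would have $u\le H<2H\le w$ initially, and $u\le13H<w$ on the rim. No passing would give $u_0\le w_0$ at all times. But at $vt=12H$ we have $u_0\ge11H$ and $w_0\le10H$. Hence $P(\mathcal A')\le1/3$.

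**Change of measure.** Given the offsets, $\mathcal A'$ depends on at most $9H|B_r|$ thresholds. By Taylor's formula, shifting one threshold has relative entropy

$$
\int\rho(\eta)\,\ln\frac{\rho(\eta)}{\rho(\eta-\Theta)}\,d\eta\le\frac{I\Theta^2}{2}.
$$

Pinsker's inequality gives

$$
\tfrac19\le\big[P_\Theta(\mathcal A')-P(\mathcal A')\big]^2\le\tfrac94\,H\,|B_r|\,I\,\Theta^2 ,
$$

which is Eq. (8).

Now suppose also that $H\le Tr^2$ and $T\le1$. Equation (7) is inherited by smaller radii, so we may reduce $r$ until $H=Tr^2$. The last inequality then gives

$$
r\ge c\,T^{-3/(d+2)},\qquad H\ge c\,T^{-(4-d)/(d+2)} . \tag{S3}
$$

This proves Eq. (2).

**Using athermal scaling.** Keep $H=Tr^2$, so that $\lambda=e^{g/T}=e^{24d}$ is a constant. This time we leave the thresholds unchanged. If $u$ realizes $\mathcal A_0$, then $\phi+u(\lambda t)$ and $-\phi+u(t/\lambda)$ are trajectories in the landscapes raised by $\phi$ and by $-\phi$.

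The first starts above the flat configuration and stays above the clamped rim. The second starts below the flat configuration and stays below the rim. Put $t_1=H/(\lambda v)$ and $t_2=12\lambda H/v$. Tilt symmetry, no passing and Eq. (S2) give

$$
P\big(n_0^r(t_1)\le5H\big)\ge\tfrac23,\qquad P\big(n_0^r(t_2)\ge7H\big)\ge\tfrac23 . \tag{S4}
$$

The two events occur together with probability at least $1/3$, so

$$
h_r(t_2)-h_r(t_1)\ge2H/3 . \tag{S5}
$$

We claim that $H\ge c(T\Lambda)^{-\kappa}$. Otherwise $H(T\Lambda)^\kappa\to0$ along some sequence $T\to0$, while $H\to\infty$ by Eq. (S3). Define $\delta_*$ by $A'\delta_*^{-\kappa}=6H$. Then

$$
\delta_*\to0,\qquad \frac{\delta_*}{T\Lambda}\to\infty,\qquad r^2\delta_*^{2\nu}=\frac{A'\delta_*}{6T}\to\infty .
$$

Lemma 4 therefore applies, with arbitrarily small $\varepsilon$, at the time $t_*$ for which $\delta(t_*)=\delta_*$. Together with (3c), it gives

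$$
P\big(n_0^r(t_*)>5H\big)\ge\tfrac12-o(1).
$$

The first part of Eq. (S4) then forces $t_1<t_*$, that is, $\delta(t_1)>\delta_*$.

The second part of Eq. (S4) gives $h(t_2)\to\infty$. Since $\delta(t_2)=\delta(t_1)-O(T)$, Lemma 3(a) forces $\delta(t_1)\to0$. Lemma 4 thus applies at both $t_1$ and $t_2$, and with (3a) it gives

$$
h_r(t_2)-h_r(t_1)=o\big(\delta(t_1)^{-\kappa}\big)=o(H).
$$

This contradicts Eq. (S5) and proves the claim. Finally, $r^2=H/T\ge c\,T^{-2\nu}\Lambda^{-\kappa}$, which is Eq. (9). ∎
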